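\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\lesseq}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{Map}

\title[Surfaces with a unique maximal type of end]{Two realization theorems for surfaces with a unique maximal type of end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Rafi showed that an end space with a unique maximal type need not be self-similar. We determine the range of two algebraic structures attached to such spaces. First, every countable commutative semigroup is realized, under end sum, by planar surfaces with one maximal end and non-self-similar end space. We also characterize the semigroups realized under connected sum when the maximal ends form a Cantor set of a fixed type. Second, we classify the monoids formed by germs of clopen sets of maximal ends. The same construction shows that the mapping class group can act on the maximal ends as the closure of the topological full group of any minimal Cantor action.
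\end{abstract}

\maketitle

\section{Introduction}

Self-similar end spaces were introduced by Mann and Rafi \cite{largescale} in their study of the coarse geometry of big mapping class groups. An end space is \emph{self-similar} if, whenever it is partitioned into finitely many clopen sets, one of them contains a clopen copy of the whole space. Such a space has a unique maximal type of end, and its maximal ends form a singleton or a Cantor set. Answering a question from \cite{LL,LV}, Mann and Rafi \cite[Theorem 1.1]{two} showed that the converse fails, with one construction for each of the two cases. Call a planar surface \emph{exceptional} if it is a counterexample to this converse.

Exceptional surfaces lie outside the stable surfaces studied in \cite{BDR}, and with one maximal end their mapping class groups are not locally coarsely bounded \cite{JM}. We know of no earlier description of how varied they can be. Here we give one.

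Each of the two cases has a natural sum. For a Cantor set of maximal ends it is the connected sum $\Sigma\#\Sigma'$. If $\Sigma$ and $\Sigma'$ are planar and each has one maximal end, it is the \emph{end sum} $\Sigma\vee\Sigma'$, the planar surface whose end space is the wedge of the two end spaces at their maximal ends. A commutative semigroup is \emph{archimedean} if for all $a,b$ there are $c$ and $k\geq1$ with $a+c=kb$.

\begin{theorem}\label{thm:main}
Let $A$ be a countable commutative semigroup.
\begin{enumerate}
\item There are pairwise non-homeomorphic exceptional surfaces $\Sigma_a$, $a\in A$, each with a single maximal end, such that $\Sigma_a\vee\Sigma_b\cong\Sigma_{a+b}$ for all $a,b$.
\item The semigroup $A$ embeds in a countable archimedean commutative semigroup if and only if there are pairwise non-homeomorphic exceptional surfaces $\Sigma_a$, $a\in A$, each with a Cantor set of maximal ends and all with the same maximal type, such that $\Sigma_a\#\Sigma_b\cong\Sigma_{a+b}$ for all $a,b$.
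\end{enumerate}
\end{theorem}

The one-element semigroup already strengthens \cite[Theorem 1.1]{two}: self-similarity can fail even if, in addition, $\Sigma\vee\Sigma\cong\Sigma$ or $\Sigma\#\Sigma\cong\Sigma$. Both parts apply to every countable abelian group. For instance, $\Z/2$ gives a surface with a Cantor set of maximal ends, all of one type, such that $\Sigma\#\Sigma\#\Sigma\cong\Sigma$ but $\Sigma\#\Sigma\not\cong\Sigma$.

Our second result concerns the structure of a single end space $E$ along its set $\calM$ of maximal ends, assumed to be of one type. Write $kE$ for the disjoint union of $k$ copies of $E$. Call clopen sets $D\subset k\calM$ and $D'\subset l\calM$ equivalent if some homeomorphism between clopen neighborhoods of them, in $kE$ and $lE$, carries $D$ to $D'$. Under disjoint union the classes form the \emph{germ monoid} $V(\Sigma)$, which has the distinguished element $[\calM]$. If $E$ is self-similar then every clopen set meeting $\calM$ is homeomorphic to $E$ (see \cite[Section 4]{largescale} and \cite[Section 3]{BDR}), so $V(\Sigma)$ is $\N$ or $\{0,\infty\}$. Without self-similarity, only the formal restrictions remain. The monoid terminology is recalled in Section \ref{sec:toolkit}.

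\begin{theorem}\label{thm:germ}
Let $S$ be a commutative monoid and $u\in S$. There is a surface $\Sigma$ with a unique maximal type and $(V(\Sigma),[\calM])\cong(S,u)$ if and only if $S$ is a countable simple conical refinement monoid and $u\neq0$.

In that case $\Sigma$ can be chosen planar, with non-self-similar end space, and such that every homeomorphism of $\calM$ preserving the class of each clopen set is induced by a mapping class. For this surface $\calM$ has $u$ points if $S=\N$, and is a Cantor set if $S\not\cong\N$.
\end{theorem}

By \cite[Theorem 1.2]{two}, $\mcg(\Sigma)$ acts transitively on $\calM$. Our construction shows how many such actions there are. If a group $\Gamma$ acts on a Cantor set $C$, its \emph{topological full group} $[[\Gamma]]$ consists of the homeomorphisms of $C$ that agree near each point with an element of $\Gamma$.

\begin{corollary}\label{cor:action}
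Let a group $\Gamma$ act minimally on a Cantor set $C$. There is an exceptional surface $\Sigma$ with $\calM=C$ such that the image of $\mcg(\Sigma)$ in $\Homeo(C)$ is exactly the closure of $[[\Gamma]]$. The $\mcg(\Sigma)$-invariant probability measures on the end space are exactly the $\Gamma$-invariant probability measures on $C$.
\end{corollary}

Every metrizable Choquet simplex is the simplex of invariant measures of a minimal Cantor homeomorphism \cite{Dow}, so all of them occur here. By contrast, a Cantor set of stable maximal ends of one type carries no invariant probability measure \cite{Long}.

The closest earlier result to Theorem \ref{thm:main} is a theorem of Ketonen \cite{Ket} on Boolean algebras, which we use. In the language of surfaces, it realizes every countable commutative semigroup under connected sum, with no condition on the maximal ends. It was recently sharpened by Gonzalez, Harrison-Trainor and Montalb\'an \cite{GHM}, who apply it to one-point compactifications of sums of Ketonen's spaces, following work of Montalb\'an and Simon. The idea of obstructing self-similarity with pieces of summable size comes from the singleton example in \cite{two}. For Cantor sets we also use the monoid-valued measures of Vaught \cite{Vau} and Dobbertin \cite{Dob} and an embedding theorem of Wehrung \cite{Weh}. Boldrini and Prasad \cite{BP} combine these same tools to construct minimal actions. The new step is Proposition \ref{prop:encode}, which turns an arbitrary semigroup-valued measure into an end space whose homeomorphisms induce exactly the measure-preserving maps.

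Section \ref{sec:toolkit} is devoted to that proposition. Section \ref{sec:main} deduces Theorem \ref{thm:main}, treating a single maximal end and then a Cantor set. Theorem \ref{thm:germ} and Corollary \ref{cor:action} are proved in Section \ref{sec:germ}.

\section{Toolkit for Theorems \ref{thm:main} and \ref{thm:germ}: Encoding a measure}\label{sec:toolkit}

A \emph{Stone space} is a compact, metrizable, totally disconnected space. It has only countably many clopen subsets. We write $X\leq Y$ if $X$ is homeomorphic to a clopen subset of $Y$. Every nonempty Stone space $E$ is the end space of a unique planar surface, and every homeomorphism of $E$ is induced by a mapping class of that surface \cite{Ric}. So we may work with end spaces throughout. For non-planar surfaces, which appear only in the necessity part of Theorem \ref{thm:germ}, homeomorphisms are required to respect the ends accumulated by genus.

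Two points, possibly in different Stone spaces, are \emph{locally homeomorphic} if a homeomorphism between clopen neighborhoods takes one to the other. Following \cite{largescale}, we write $y\lesseq x$ if points locally homeomorphic to $y$ occur in every neighborhood of $x$. This is a preorder, and its equivalence classes are the \emph{types}. By compactness and Zorn's lemma, each point of $E$ lies below a maximal one. The set of maximal points is denoted by $\calM(E)$.

All monoids and semigroups are commutative. In a monoid, $p\leq q$ means that $q=p+r$ for some $r$. A monoid is \emph{conical} if $p+q=0$ implies $p=q=0$. It is \emph{simple} if for all $p$ and all $q\ne0$ we have $p\leq kq$ for some $k$. It has \emph{refinement} if, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. By induction, longer sums can then be refined in the same way.

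\subsection*{Ketonen's spaces}
Under Stone duality, Ketonen's theorem reads as follows.

\begin{theorem}[Ketonen \cite{Ket}]\label{thm:ketonen}
Every countable commutative semigroup embeds in the semigroup of homeomorphism types of Stone spaces under disjoint union.
\end{theorem}

We need the embedding to reflect the order. This is contained in \cite[Theorem 1.18]{GHM}, which is proved by modifying Ketonen's construction. The weaker statement below can be deduced formally from Theorem \ref{thm:ketonen}.

\begin{lemma}\label{lem:order}
Let $P$ be a countable conical monoid. There are Stone spaces $X_p$, $p\in P$, such that $X_0=\emptyset$, $X_p\sqcup X_q\cong X_{p+q}$, and $X_p\leq X_q$ only if $p\leq q$.
\end{lemma}

\begin{proof}
Let $T$ be the set $P\times P\times\{0,1\}$ with $(q,p,0)$ and $(q,p,1)$ identified exactly when $p\leq q$. The rule $r+(q,p,i)=(r+q,p,i)$ defines an action of $P$ on $T$. Extend the addition to $P\sqcup T\sqcup\{\Omega\}$ by making $\Omega$ absorbing and declaring the sum of two elements of $T$ to be $\Omega$. This is a countable commutative semigroup. Let $\phi$ be an embedding of it given by Theorem \ref{thm:ketonen}.

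Suppose that $p,q\in P$ and $\phi(q)\cong\phi(p)\sqcup Z$. Then for $i=0,1$,
\[
\phi(q,p,i)\cong\phi(q)\sqcup\phi(0,p,i)\cong Z\sqcup\phi(p,p,i).
\]
The right side does not depend on $i$. Hence $(q,p,0)=(q,p,1)$ in $T$, that is, $p\leq q$.

Put $X_p=\phi(p)$ for $p\neq0$, and $X_0=\emptyset$. This is still additive because $P$ is conical. If $p\neq0$ then $p\not\leq0$, so $\phi(p)\not\leq\phi(0)$ and $X_p$ is nonempty. This settles the remaining case $q=0$ of the last assertion.
\end{proof}

\subsection*{Blocks with mass and labels}
For the rest of this section fix a countable semigroup $A$. Let $A^0$ be $A$ with a new identity $0$ adjoined, even if $A$ already has an identity. Set $\eps_n=1/(n+1)!$, so that
\[
\eps_{n-1}=(n+1)\eps_n\qquad\text{and}\qquad\sum_{n\geq N}n\eps_n=\eps_{N-1}.
\]
Consider the pairs $(m,\alpha)$ in which $m\geq0$ is rational, $\alpha\colon\{1,2,\dots\}\to A^0$ is finitely supported, and
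\[
m\geq\eps_n\quad\text{whenever}\quad\alpha(n)\neq0.
\]
We call $m$ the \emph{mass} and $\alpha(n)$ the \emph{$n$th label}. These pairs form a monoid under coordinatewise addition. Let $P$ be its quotient in which all pairs of mass at least $1$ are identified to a single absorbing element $\infty$. Then $P$ is countable and conical. Fix spaces $X_p$, $p\in P$, as in Lemma \ref{lem:order}, and write $\langle m\rangle$ for $(m,0)$. We will use two properties.

\begin{enumerate}
\item[(P1)] For every $p$ we have $X_\infty\sqcup X_p\cong X_\infty$. If $p\neq0$ then $kX_p\cong X_\infty$ for some $k$. Hence, for nonzero $p$ and $q$, every point of $X_p$ is locally homeomorphic to a point of $X_q$.
\item[(P2)] Suppose $X_{(m,\alpha)}\leq X_{(m',\alpha')}$ and $m'<1$. Then $m\leq m'$, and $\alpha(n)\neq0$ implies $\alpha'(n)\neq0$. Moreover $\alpha(n)=\alpha'(n)$ whenever $\eps_n>m'-m$.
\end{enumerate}
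The first is immediate. For the second, Lemma \ref{lem:order} gives $(m',\alpha')=(m,\alpha)+(m'-m,\beta)$, and $\beta(n)=0$ whenever $\eps_n>m'-m$.

Let $L$ be a set of positive integers. For $n\geq1$, $a\in A$ and a rational $t$ with $nt\geq1$, define
\[
p^L_n(t,a)=(n\eps_nt,\alpha)\in P,
\]
where $\alpha(n)=a$ if $n\in L$, and all other labels are $0$. This is additive in $(t,a)$. Call a triple $(N,t,a)$ \emph{light} if $Nt\geq1$ and $\eps_{N-1}t<1/2$. For given $t>0$ and $a$, this holds for all large $N$. To a light triple we associate the locally compact space
\[
T^L(N,t,a)=\bigsqcup_{n\geq N}X_{p^L_n(t,a)}.
\]

We want this space to remember $a$. Property (P2) cannot show this directly, since distinct elements of $A$ may each be a summand of the other and a homeomorphism may cut the blocks into pieces that we do not control. We get around this by choosing $L$ after the blocks have been fixed.

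\begin{lemma}\label{lem:L}
There is an infinite set $L$ with the following property. If $(N,t,a)$ and $(N',t',b)$ are light, $J$ is a clopen subset of $X_\infty$, and
\begin{equation}\label{eq:bad}
T^L(N,t,a)\cong T^L(N',t',b)\sqcup J,
\end{equation}
then $a=b$.
\end{lemma}

\begin{proof}
There are countably many tuples $(N,t,a,N',t',b,J)$ and uncountably many infinite sets $L$. So it is enough to show that, for a fixed tuple with $a\neq b$, only finitely many $L$ satisfy \eqref{eq:bad}.

Suppose that $L_1$ and $L_2$ both do. Put
\[
Y=T^{L_1}(N,t,a)\sqcup T^{L_2}(N',t',b),\qquad Y'=T^{L_2}(N,t,a)\sqcup T^{L_1}(N',t',b).
\]
Each of these is homeomorphic to $T^{L_1}(N',t',b)\sqcup T^{L_2}(N',t',b)\sqcup J$, so $Y\cong Y'$. Let $Y_k$ and $Y'_k$ be the unions of the blocks of index at most $k$. Then $Y_k\cong X_{(m_k,\alpha_k)}$ and $Y'_k\cong X_{(m_k,\alpha'_k)}$, where $m_k$ increases to $\sigma=\eps_{N-1}t+\eps_{N'-1}t'<1$.

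Assume there is $n\geq\max(N,N')$ in $L_1\setminus L_2$. For all $k\geq n$ we have $\alpha_k(n)=a$ and $\alpha'_k(n)=b$. Choose $k\geq n$ with $\sigma-m_k<\eps_n$. The image of $Y_k$ in $Y'$ is compact and open, so $Y_k\leq Y'_l$ for some $l\geq k$. As $m_l-m_k<\eps_n$, property (P2) gives $a=b$, a contradiction. By symmetry, $L_1$ and $L_2$ agree from $\max(N,N')$ on, which leaves finitely many possibilities.
\end{proof}

Fix such an $L$ and drop it from the notation.

\subsection*{Models}
Let $K$ be a nonempty Stone space. A \emph{measure} on $K$ is a map $\nu$ from the nonempty clopen sets to $A$ that is additive on disjoint unions. A \emph{weight} is such a map with values in $\Q_{>0}$. A sequence of finite clopen partitions of $K$ is \emph{generating} if each refines the previous one and every clopen set is eventually a union of cells. Weights exist: take a generating sequence and divide the weight of each cell equally among its subcells.

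A \emph{model} of $(K,\nu)$ with weight $\lambda$ is a Stone space $E\supset K$ together with a retraction $\pi\colon E\to K$ and a partition $E\setminus K=E_0\sqcup E_1\sqcup\cdots$ into clopen subsets of $E$, called \emph{levels}. Writing $E_n(D)=E_n\cap\pi^{-1}(D)$, we require:
\begin{enumerate}
\item[(M1)] $E_0\cong X_\infty$, and each $E_n$ is homeomorphic to some $X_p$, possibly empty.
\item[(M2)] For each nonempty clopen $D\subset K$, we have $E_n(D)\cong X_{p_n(\lambda(D),\nu(D))}$ for all large $n$.
\end{enumerate}
The sets
\[
U_n(D)=D\cup\bigcup_{k\geq n}E_k(D)=\pi^{-1}(D)\setminus(E_0\cup\dots\cup E_{n-1})
\]
are clopen and decrease to $D$. By compactness they form a neighborhood basis of $D$.

Models exist for every $\nu$ and $\lambda$. Indeed, by repeating terms we can find a generating sequence $(\calQ_n)_{n\geq n_0}$ with $n\lambda(B)\geq1$ for all $B\in\calQ_n$. Let $Y_{n,B}$ be a copy of $X_{p_n(\lambda(B),\nu(B))}$. Let $Z$ be the one-point compactification of $X_\infty\sqcup\bigsqcup_{n,B}Y_{n,B}$, with added point $*$. Choose $c\in K$ and points $c_B\in B$. The set
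\[
E=\bigl(K\times\{*\}\bigr)\cup\bigl(\{c\}\times X_\infty\bigr)\cup\bigcup_{n\geq n_0}\ \bigcup_{B\in\calQ_n}\{c_B\}\times Y_{n,B}
\]
is closed in $K\times Z$. With the first projection as $\pi$ and the evident levels, it is a model, because $p_n$ is additive.

Three more observations follow from the additivity of $p_n$ and from (P1).
\begin{enumerate}
\item[(O1)] A disjoint union of two models is a model of the disjoint union of the measured spaces.
\item[(O2)] Given models of one-point spaces of measures $a$ and $b$, their wedge at those points is a model of a one-point space of measure $a+b$.
\item[(O3)] For a nonempty clopen $D\subset K$ and large $n$, the space $U_n(D)\sqcup X_\infty$ is a model of $(D,\nu|_D)$.
\end{enumerate}

\subsection*{Homeomorphisms between models}
The point of the construction is that mass can be shifted from one level to the next, so that the weight is forgotten, while the labels are remembered.

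\begin{proposition}\label{prop:encode}
Let $E$ and $E'$ be models of $(K,\nu)$ and $(K',\nu')$, with any weights.
\begin{enumerate}
\item If $y\in E\setminus K$, then $y\lesseq x$ for all $x\in K$, and $y$ is not locally homeomorphic to any point of $K'$.
\item $E$ is not self-similar.
\item Every measure-preserving homeomorphism $K\to K'$ extends to a homeomorphism $E\to E'$. Every measure-preserving homeomorphism between clopen subsets of $K$ and $K'$ extends to a homeomorphism between clopen neighborhoods of them.
\item Every homeomorphism $g\colon U\to U'$ between clopen subsets of $E$ and $E'$ restricts to a measure-preserving homeomorphism $U\cap K\to U'\cap K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Primes denote objects belonging to $E'$.

(1) By (M2), each neighborhood of $x$ contains a clopen copy of some $X_p$ with $p\neq0$. So $y\lesseq x$ by (M1) and (P1). Also by (P1), $y$ is locally homeomorphic to a point of $X_{\langle1/2\rangle}$. If it were locally homeomorphic to a point of $K'$, we would have $U'_n(D)\leq X_{\langle1/2\rangle}$ for some $n$ and some nonempty $D$. For large $k\in L$, the set $U'_n(D)$ contains the block $E'_k(D)$, whose $k$th label is nonzero. This contradicts (P2).

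(2) Let $\lambda$ be the weight of $E$. Choose $n$ so that $\eps_{n-1}\lambda(K)<1$ and (M2) holds for $K$ from level $n$ on. Partition $E$ into $U_n(K)$ and its complement. By (1), applied with $E'=E$, the complement contains no clopen copy of $E$. Suppose $U_n(K)$ contains one. By (1) again, the corresponding copy of $E_0$ misses $K$, so it lies in $E_n\cup\dots\cup E_k$ for some $k$. This union has mass less than $1$, while $E_0\cong X_\infty$, contradicting (P2).

(3) The second statement follows from the first by (O3), after restricting the extension to a smaller neighborhood. For the first, use the given homeomorphism to identify $(K',\nu')$ with $(K,\nu)$. We must extend the identity of $K$. Both $E$ and $E'$ can be compared with a third model whose weight is the sum of their weights. So we may assume that $E'$ has weight $\lambda$ and $E$ has weight $\lambda+\delta$, where $\lambda$ and $\delta$ are weights.

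Choose a generating sequence $(\calQ_n)_{n\geq n_0}$, with $n_0\geq1$, such that for every $B\in\calQ_n$ we have $n\lambda(B)-\delta(B)\geq1$ and (M2) holds for $B$ at level $n$ in both models. This is possible because, for a fixed partition, these conditions hold for all large $n$. For $B\in\calQ_n$ put
\[
f_{n,B}=p_n\bigl(\lambda(B)-\delta(B)/n,\ \nu(B)\bigr).
\]
Since $\eps_{n-1}=(n+1)\eps_n$,
\begin{align*}
p_n\bigl(\lambda(B)+\delta(B),\nu(B)\bigr)&=f_{n,B}+\langle\eps_{n-1}\delta(B)\rangle,\\
p_n\bigl(\lambda(B),\nu(B)\bigr)&=f_{n,B}+\langle\eps_n\delta(B)\rangle.
\end{align*}
So there are clopen partitions $E_n(B)=F_{n,B}\sqcup G_{n,B}$ and $E'_n(B)=F'_{n,B}\sqcup G'_{n,B}$ with
\[
F_{n,B}\cong F'_{n,B}\cong X_{f_{n,B}},\qquad G_{n,B}\cong X_{\langle\eps_{n-1}\delta(B)\rangle},\qquad G'_{n,B}\cong X_{\langle\eps_n\delta(B)\rangle}.
\]

Define $g$ to be the identity on $K$. For $n\geq n_0$ and $B\in\calQ_n$, let it restrict to homeomorphisms
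\[
F_{n,B}\longrightarrow F'_{n,B}\qquad\text{and}\qquad\bigsqcup_{B_1\in\calQ_{n+1},\ B_1\subset B}G_{n+1,B_1}\longrightarrow G'_{n,B}.
\]
The second exists because $\delta$ is additive. What remains of $E$ consists of the levels below $n_0$ and the sets $G_{n_0,B}$. What remains of $E'$ consists of the levels below $n_0$. By (M1) and (P1), both remainders are homeomorphic to $X_\infty$, and we let $g$ map one homeomorphically onto the other.

The map $g$ is a bijection and is continuous off $K$. If $n>n_0$ and $D$ is a union of cells of $\calQ_{n-1}$, then $g(U_n(D))\subset U'_{n-1}(D)$. So $g$ is continuous at the points of $K$ as well, and by compactness it is a homeomorphism.

(4) Let $\lambda$ and $\lambda'$ be the weights. By (1), $g(U\cap K)=U'\cap K'$. Let $D\subset U\cap K$ be nonempty and clopen, and put $D'=g(D)$. For large $N$ we have $U_N(D)\subset U$, the triple $(N,\lambda(D),\nu(D))$ is light, and
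\[
U_N(D)\setminus D\cong T(N,\lambda(D),\nu(D)).
\]
The set $W=g(U_N(D))$ is clopen and meets $K'$ exactly in $D'$. For large $N'$ it contains $U'_{N'}(D')$, the triple $(N',\lambda'(D'),\nu'(D'))$ is light, and
\[
U'_{N'}(D')\setminus D'\cong T(N',\lambda'(D'),\nu'(D')).
\]
The difference $J=W\setminus U'_{N'}(D')$ is clopen and misses $K'$. Hence it lies in $E'_0\cup\dots\cup E'_k\cong X_\infty$ for some $k$. Thus $g$ gives a homeomorphism of the form \eqref{eq:bad}, and Lemma \ref{lem:L} yields $\nu(D)=\nu'(D')$.
\end{proof}

Since $E\setminus K$ is open, part (1) shows that every point of $E\setminus K$ is strictly below every point of $K$. We record the consequence:
\begin{equation}\label{eq:max}
\text{if all points of $K$ have the same type in $E$, then $\calM(E)=K$.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection*{Singleton case}
For $a\in A$, let $E^a$ be a model of a one-point space of measure $a$, and let $\Sigma_a$ be the planar surface with end space $E^a$. By \eqref{eq:max} it has a single maximal end, and by Proposition \ref{prop:encode}(2) it is exceptional. By (O2) and Proposition \ref{prop:encode}(3), $E^a\vee E^b\cong E^{a+b}$. If $E^a\cong E^b$, then $a=b$ by Proposition \ref{prop:encode}(4). This proves part (1). \qed

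\subsection*{Cantor set case}
Here we need measures homogeneous enough that all points of $K$ have the same type. Let $S$ be a countable conical refinement monoid. We apply Section \ref{sec:toolkit} to the semigroup $S\setminus\{0\}$ and set $\nu(\emptyset)=0$. A measure is a \emph{V-measure} if, whenever $\nu(D)=a+b$, there is a clopen partition $D=D_1\sqcup D_2$ with $\nu(D_1)=a$ and $\nu(D_2)=b$. Restrictions of V-measures to clopen sets are V-measures. By refinement, so are disjoint unions of V-measures. The next lemma is due to Vaught \cite{Vau} and Dobbertin \cite{Dob}, and we recall its short proof.

\begin{lemma}\label{lem:V}
For each nonzero $u\in S$ there is a Stone space $K_u$ with a V-measure of total measure $u$. It is unique up to measure-preserving homeomorphism.
\end{lemma}

\begin{proof}
We build an inverse sequence of finite sets whose points have values in $S\setminus\{0\}$, each value being the sum of the values in the fiber above it. Start with one point of value $u$. A \emph{task} consists of a subset of one of these finite sets and an expression $a+b$ for the sum of its values. To carry out a task at a later stage, let $c_1,\dots,c_r$ be the values of the points lying over the subset. Refinement gives $c_i=a_i+b_i$ with $\sum a_i=a$ and $\sum b_i=b$. Replace the $i$th point by one point for each nonzero term among $a_i,b_i$, and keep the other points. Each stage creates countably many tasks, so we can arrange to carry out all of them. The inverse limit is $K_u$.

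For uniqueness, suppose that two such spaces have clopen partitions whose cells are matched so as to preserve measure. By the V-measure property, any refinement of either partition can be matched by a refinement of the other. Alternating sides gives matched generating sequences, and these define the homeomorphism.
\end{proof}

\begin{lemma}\label{lem:simple}
Suppose in addition that $S$ is simple, and let $E^u$ be a model of $K_u$ for each nonzero $u$. Then $\calM(E^u)=K_u$, and all points of all the sets $K_u$ have the same type. If $S=\N$ then $K_u$ has $u$ points, and if $S\not\cong\N$ then $K_u$ is a Cantor set.
\end{lemma}

\begin{proof}
Write $\nu$ for all the measures. Let $D\subset K_u$ be nonempty and clopen, and let $x'\in K_v$. By simplicity $v\leq k\nu(D)$ for some $k$. By refinement $v=b_1+\dots+b_k$ with each $b_i\leq\nu(D)$. Partition $K_v$ accordingly, and let $D'$ be the cell containing $x'$. Then $D$ has a clopen subset $D''$ with $\nu(D'')=\nu(D')$. Lemma \ref{lem:V} gives a measure-preserving homeomorphism $D'\to D''$, and by Proposition \ref{prop:encode}(3) it extends to neighborhoods. So $D$ contains a point locally homeomorphic to $x'$. As $D$ was arbitrary, $x'\lesseq x$ for every $x\in K_u$. Together with \eqref{eq:max}, this proves the first assertion.

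Suppose some $K_u$ has an isolated point, of measure $e$. Taking $D$ to be this point shows that every point of every $K_v$ is isolated and has measure $e$. Hence $e$ generates $S$. By uniqueness in Lemma \ref{lem:V}, $K_{ke}$ has exactly $k$ points, so $S\cong\N$. If there is no such point, every $K_u$ is a Cantor set. Finally, for $S=\N$ the counting measure on $u$ points is a V-measure.
\end{proof}

Now suppose that $A$ embeds in a countable archimedean semigroup. Adjoining a new identity to the latter gives a simple conical monoid. By a theorem of Wehrung \cite[Corollary 2.7]{Weh}, every simple conical commutative monoid embeds in a simple conical refinement monoid $S$. We may take $S$ countable, by closing the image under a choice of witnesses for refinement and simplicity. If $S\cong\N$, enlarge it to $\Q_{\geq0}$. Thus $A\subset S\setminus\{0\}$ with $S\not\cong\N$.

Let $\Sigma_a$ be the planar surface whose end space is the model $E^a$ of Lemma \ref{lem:simple}. By that lemma and Proposition \ref{prop:encode}(2), these surfaces are exceptional and have Cantor sets of maximal ends of a common type. The end space of $\Sigma_a\#\Sigma_b$ is $E^a\sqcup E^b$. By (O1) this is a model of $K_a\sqcup K_b$, which carries a V-measure of total measure $a+b$. Lemma \ref{lem:V} and Proposition \ref{prop:encode}(3) give $\Sigma_a\#\Sigma_b\cong\Sigma_{a+b}$. By Proposition \ref{prop:encode}(4), distinct elements of $A$ give non-homeomorphic surfaces.

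Conversely, suppose we have a family as in part (2), with common maximal type $\tau$. Then $A$ embeds in the semigroup $\mathcal B$ of homeomorphism types of nonempty Stone spaces whose maximal points all have type $\tau$. If $E,E'\in\mathcal B$, every point of $E$ is locally homeomorphic to a point of $E'$. By compactness, $E\sqcup Z\cong kE'$ for some $k$ and $Z$. Fixing $E'$, we see that $\mathcal B$ is countable. Moreover $Z\sqcup E'\in\mathcal B$ and $E\sqcup(Z\sqcup E')\cong(k+1)E'$, so $\mathcal B$ is archimedean. This proves part (2). \qed

\begin{remark}
Our proof does not use the examples of \cite{two}. We mention this because the Cantor set example, as written in the arXiv version of that paper, needs different growth rates. For $k\geq3$, its first tree has $2^{2^{k-1}}$ copies of the marked end $z_k$, and every other tree has at most $2^{2^{k-2}}$. If there were a unique maximal type, the ends of the first tree could be covered by finitely many clopen sets, each embedding in a finite union of the other trees. The ratio of the two counts would then be bounded in $k$, which it is not.
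\end{remark}

\section{Proof of Theorem \ref{thm:germ}}\label{sec:germ}

\begin{proof}[Proof of Theorem \ref{thm:germ}]
First let $\Sigma$ have a unique maximal type. The set $\calM$ is closed, being the closure of the set of points locally homeomorphic to any one of its points. It is preserved by homeomorphisms between clopen sets. The monoid $V(\Sigma)$ is countable because each $k\calM$ has countably many clopen subsets. Only the empty set represents $0$, so $V(\Sigma)$ is conical and $[\calM]\neq0$. If $g$ is an equivalence from $D_1\sqcup D_2$ to $D'_1\sqcup D'_2$, the classes of the sets $D_i\cap g^{-1}(D'_j)$ form a refinement.

For simplicity, let $D\subset k\calM$ and $D'\subset l\calM$ be clopen, with $D\neq\emptyset$. Each point of $D'$ is locally homeomorphic to a point of $D$. By compactness, $D'$ has a partition into finitely many clopen sets, say $r$ of them, each equivalent to a clopen subset of $D$. Hence $[D']\leq r[D]$.

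Conversely, let $S$ be a countable simple conical refinement monoid and $u\neq0$. Let $\Sigma$ be the planar surface whose end space is a model $E$ of $(K_u,\nu)$. By Lemma \ref{lem:simple} it has a unique maximal type, and $\calM=K_u$ has the stated topology. By Proposition \ref{prop:encode}(2), $E$ is not self-similar.

By (O1), $kE$ is a model of $kK_u$, whose measure is again a V-measure. Proposition \ref{prop:encode}(4) shows that $[D]\mapsto\nu(D)$ is a well-defined homomorphism $V(\Sigma)\to S$, and it takes $[\calM]$ to $u$. It is injective by Lemma \ref{lem:V} and Proposition \ref{prop:encode}(3). It is surjective because each $a\in S$ satisfies $a\leq ku$ for some $k$, and so is the measure of a clopen subset of $kK_u$. Finally, a homeomorphism of $\calM$ that preserves classes preserves $\nu$. It therefore extends to $E$ by Proposition \ref{prop:encode}(3), and so is induced by a mapping class.
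\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:action}]
We use Tarski's semigroup of equidecomposability types. Call two nonempty compact open subsets of $C\times\N$ equidecomposable if there is a homeomorphism between them that is locally of the form $(x,i)\mapsto(\gamma x,j)$ with $\gamma\in\Gamma$. The classes form a countable semigroup $A$ under union of disjoint representatives. Let $\nu(D)$ be the class of $D\times\{0\}$, and let $E$ be a model of $(C,\nu)$.

The homeomorphisms preserving $\nu$ form a closed subgroup of $\Homeo(C)$ that contains $[[\Gamma]]$. Conversely, let $h$ preserve $\nu$ and let $B_1,\dots,B_r$ be a clopen partition of $C$. Equidecompositions $B_i\to h(B_i)$ combine to an element of $[[\Gamma]]$ that takes each $B_i$ to $h(B_i)$. So this subgroup is the closure of $[[\Gamma]]$. By parts (3) and (4) of Proposition \ref{prop:encode}, it is also the image of $\Homeo(E)$.

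In particular, every element of $\Gamma$ extends to $E$. Since all $\Gamma$-orbits are dense, all points of $C$ have the same type. By \eqref{eq:max} and Proposition \ref{prop:encode}(2), the planar surface with end space $E$ is exceptional, with $\calM=C$.

Let $\mu$ be an invariant probability measure on $E$. Disjoint homeomorphic clopen sets have equal measure, since a homeomorphism of $E$ exchanges them. By (P1) we can write $E_0=W_1\sqcup W_2\sqcup W_3$ with each $W_i\cong X_\infty$, and then $W_2\sqcup W_3\cong X_\infty$ too. So the three sets have the same measure $s$, and $s=2s$. Thus $\mu(E_0)=0$. Every other level is homeomorphic to a clopen subset of $E_0$, so it is also null. Hence $\mu$ is a $\Gamma$-invariant measure on $C$. Conversely, a $\Gamma$-invariant measure on $C$ is preserved by $[[\Gamma]]$, and therefore by its closure.
\end{proof}

\begin{remark}
Planarity is only a convenience. Declaring every end to be accumulated by genus does not change which homeomorphisms of the end space are induced by the surface. So each of our examples has an infinite genus counterpart with the same properties.
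\end{remark}

\end{document}
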